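\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hn}[2]{\|#1\|_{\cH^{#2}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[MKG without null forms]{Unconditional global well-posedness for the Maxwell-Klein-Gordon system in temporal gauge without null forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Pecher's theorem that the Maxwell-Klein-Gordon system in temporal gauge has a unique global solution in $C^0H^s\cap C^1H^{s-1}$ for every $s\ge1$. Null form estimates and $X^{s,b}$-spaces are replaced by the conservation laws and one linear estimate with a logarithmic loss.
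\end{abstract}
\maketitle
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{{\it 2020 Mathematics Subject Classification:} 35Q40, 35L70}

\section{Introduction and main results}

\noindent We study the Maxwell-Klein-Gordon system
\begin{equation}\label{MKG}
\partial^{\alpha}F_{\alpha\beta}=\im(\phi\overline{D_\beta\phi})\,,\qquad D^\mu D_\mu\phi=0
\end{equation}
for a complex field $\phi$ and real potentials $A_\mu$ on $\R^{1+3}$. The metric is $\mathrm{diag}(-1,1,1,1)$, and $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$, $D_\mu=\partial_\mu-iA_\mu$. If $(\phi,A_\mu)$ is a solution, so is $(e^{i\chi}\phi,A_\mu+\partial_\mu\chi)$ for real $\chi$. In the temporal gauge $A_0=0$, with $A=(A_1,A_2,A_3)$, the equations become
\begin{align}
\partial_t\dv A&=\im(\bar\phi\,\partial_t\phi)\,,\label{T1}\\
\partial_t^2A+\curl\curl A&=\im\big(\bar\phi\,(\nabla-iA)\phi\big)\,,\label{T2}\\
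\partial_t^2\phi&=(\nabla-iA)^2\phi\,.\label{T3}
\end{align}

Global regular solutions go back to Eardley and Moncrief \cite{EM}. Klainerman and Machedon \cite{KM} reached the energy space by exploiting null forms in Coulomb gauge, and carried their solutions over to the temporal gauge by a gauge transformation. Unconditional uniqueness was proved by Zhou \cite{Z} for a model problem, by Masmoudi and Nakanishi \cite{MN} in Coulomb gauge, and by Selberg and Tesfahun \cite{ST} in Lorenz gauge. Pecher \cite{P2} extended the last two results slightly below the energy norm.

In temporal gauge Yuan \cite{Y}, building on estimates of Tao \cite{T}, constructed global finite energy solutions which are unique in spaces of $X^{s,b}$-type. Pecher \cite{P1} removed this restriction. He showed, using the null structure and the product estimates of \cite{AFS}, that every finite energy solution lies in such a space. His theorem is the following.

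\begin{theorem}\label{Theorem}
Let $s\ge1$. Suppose that $\phi_0,a\in H^s(\R^3)$ and $\phi_1,a'\in H^{s-1}(\R^3)$, where $a,a'$ are real vector fields, and that $\dv a'=-\im(\phi_0\overline{\phi_1})$. Then \eqref{T1}--\eqref{T3} has exactly one solution
$$\phi,A\in C^0(\R,H^s(\R^3))\cap C^1(\R,H^{s-1}(\R^3))$$
with $(\phi,\partial_t\phi,A,\partial_tA)(0)=(\phi_0,\phi_1,a,a')$.
\end{theorem}

We prove both existence and uniqueness without null forms and without quoting any well-posedness result for \eqref{MKG}. From harmonic analysis we need only Kirchhoff's formula and the inequalities of Sobolev, Hardy and Bernstein.

The idea is as follows. The energy inequality would suffice if the fields were bounded in $L^1_tL^\infty_x$. A free wave of finite energy with frequencies at most $N$ has $L^2_tL^\infty_x$-norm $O(\sqrt{\log N})$, so its $L^1_tL^\infty_x$-norm is small on intervals of length $c/\log N$. On each such interval, higher norms and differences of solutions grow by at most a fixed factor, while the energy does not grow at all. The total loss up to time $\tau$ is $N^{C\tau}$. For small $\tau$ this is beaten by the factor $N^{-1}$ which one gains by measuring differences in $L^2\times H^{-1}$.

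The linear estimate, and its use for uniqueness, are due to Joly, M\'etivier and Rauch \cite{JMR}, who treated Maxwell's equations in a ferromagnetic medium (see also \cite{DS}). The logarithmic arguments descend from Yudovich \cite{Yu} and Brezis and Gallou\"et \cite{BG}. Frequency dependent time steps are familiar from e.g.\ \cite{BGT}, comparison with solutions for smoothed data from \cite{BS}, and uniqueness proofs in weaker norms from \cite{Z,MN}. As in \cite{KM} we pass through the Coulomb gauge. To return from it when $s=1$ we use the multiplier of Morawetz \cite{M}; multipliers of this kind are applied to \eqref{MKG} in e.g.\ \cite{Ya}. Our contribution is the observation that these devices together make the null structure unnecessary for Theorem \ref{Theorem}.

\smallskip
\noindent{\bf Remark:} General wave equations with nonlinearities $u\,\partial u$ can be ill-posed in $H^1$ \cite{L}. There is no contradiction, because our $H^1$-bound comes from energy conservation. For the same reason we do not recover the local theory for $\frac34<s<1$ in \cite{Y,P1}, which is not part of Theorem \ref{Theorem}.
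\smallskip

We fix a smooth radial function $0\le\beta\le1$ with $\beta(\xi)=1$ for $|\xi|\le1$ and $\beta(\xi)=0$ for $|\xi|\ge2$, and let $\Pi_N$ be the Fourier multiplier $\beta(\xi/N)$. With $[f]_j:=\sup_{N\ge1}N^{-j}\|\Pi_Nf\|_{L^\infty}$, Bernstein's inequalities give
\begin{equation}\label{Bern}
[f]_0+[\nabla f]_1\lesssim\|f\|_{L^\infty}\,,\qquad [f]_1\lesssim\|f\|_{L^3}\,,\qquad [f]_2\lesssim\|f\|_{L^2}\,.
\end{equation}
The projection onto divergence-free fields is $P$, and $(-\Delta)^{-1}$ is convolution with $(4\pi|x|)^{-1}$. Finally, $\cM$ is the space with norm $\|w\|_{\cM}=\|w\|_{L^\infty}+\|\nabla w\|_{L^3}$.

\section{Preparations and reformulation of the problem}

We shall write $A=B+\nabla\chi$ with $\dv B=0$, and $\phi=e^{i\chi}\psi$, $\partial_t\phi=e^{i\chi}p$. This leads to the first order system
\begin{equation}\label{C}
\begin{aligned}
\partial_t\psi&=p+iV\psi\,,&\qquad \partial_tp&=D^2\psi+iVp\,,\\
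\partial_tB&=G\,,&\partial_tG&=\Delta B+PJ\,,
\end{aligned}
\end{equation}
where from now on
$$D=\nabla-iB\,,\qquad\rho=\im(\bar\psi p)\,,\qquad J=\im(\bar\psi D\psi)\,,\qquad V=(-\Delta)^{-1}\rho\,.$$
Put $u=(\psi,B)$, $v=(p,G)$ and $U=(u,v)$. Let $\cH^s$ be the space of all $U\in H^s\times H^{s-1}$ with $\dv B=\dv G=0$, and set
$$|U|_\infty:=\|u\|_{L^\infty}+[v]_1\lesssim\hn{U}{2}\,.$$
Then \eqref{C} reads $\partial_tU=(v,\Delta u)+\cN(U)$, where, with $\bP=\mathrm{diag}(1,P)$,
\begin{gather*}
\cN(U)=\cN_0(U)+(0,\bP Q(u))\,,\qquad \cN_0(U)=\big((iV\psi,0),\,(iVp,0)+\bP\Gamma(u)\big)\,,\\
Q(u)=\big(-2iB\cdot\nabla\psi,\,\im(\bar\psi\nabla\psi)\big)\,,\qquad\Gamma(u)=-\big(|B|^2\psi,\,|\psi|^2B\big)\,.
\end{gather*}
All we shall use about $Q$ is that it is a sum of terms $f\,\partial g$, with $f,g$ real components of $u$ and $\partial$ a spatial derivative.

By a \emph{solution} of \eqref{C} we mean a distributional solution which is continuous in $\cH^0$ and locally bounded in $\cH^1$. Since $L^{6/5}\subset H^{-1}$, Lemma \ref{LemV} below shows that $\cN(U)$ is then locally bounded in $\cH^0$. Hence Duhamel's formula
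$$U(t)=S(t-t_0)U(t_0)+\int_{t_0}^tS(t-t')\cN(U(t'))\,dt'$$
holds. Here $S(t)$ is the free wave group, which is bounded on each $\cH^s$ uniformly for $|t|\le1$.

\begin{lemma}\label{LemV}
We have $\|wf\|_{H^\sigma}\lesssim\|w\|_{\cM}\|f\|_{H^\sigma}$ for $\sigma=-1,0,1$. If $w=(-\Delta)^{-1}(fg)$, then
$$\|w\|_{\cM}+\|\nabla w\|_{L^2}\lesssim\|f\|_{H^1}\|g\|_{L^2}\,.$$
\end{lemma}
\begin{proof}
The first estimate follows from $H^1\subset L^6$ and duality. Hardy's inequality gives $|w(x)|\le\||x-\cdot|^{-1}f\|_{L^2}\|g\|_{L^2}\lesssim\|f\|_{H^1}\|g\|_{L^2}$. Moreover $fg\in L^{3/2}\cap L^{6/5}$, and $\nabla(-\Delta)^{-1}$ maps $L^{3/2}$ to $L^3$ and $L^{6/5}$ to $L^2$.
\end{proof}

\begin{lemma}\label{LemN}
Let $s\ge1$ and $\hn{U}{1},\hn{U'}{1}\le R$. With constants depending only on $R$ and $s$,
\begin{gather}
\|(wf,wg)\|_{H^s\times H^{s-1}}\lesssim\|w\|_{L^\infty}\|(f,g)\|_{H^s\times H^{s-1}}+\|\nabla w\|_{H^s}\|(f,g)\|_{H^1\times L^2}\,,\label{mult}\\
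\hn{\cN(U)}{s}+\|\rho\|_{H^{s-1}}+\|J\|_{H^{s-1}}\lesssim(1+|U|_\infty)\hn{U}{s}\,,\label{tame}\\
\hn{\cN_0(U)-\cN_0(U')}{0}\lesssim\hn{U-U'}{0}\,.\label{lip}
\end{gather}
\end{lemma}
\begin{proof}
We use a standard paraproduct estimate (cf.\ \cite{Bo}). For $\sigma>0$, $j,k\ge0$, $f\in L^2+L^\infty$ and $g\in L^2$,
\begin{equation}\label{para}
\|fg\|_{H^\sigma}\lesssim[f]_j\|g\|_{H^{\sigma+j}}+[g]_k\|\nabla f\|_{H^{\sigma+k-1}}\,.
\end{equation}
To see this, let $N=1,2,4,\dots$, put $\Delta_1=\Pi_1$ and $\Delta_N=\Pi_N-\Pi_{N/2}$ for $N\ge2$, and write
$$fg=\sum_{N\ge1}\Pi_Nf\,\Delta_Ng+\sum_{N\ge2}\Delta_Nf\,\Pi_{N/2}g\,.$$
In either sum the $N$-th term $w_N$ has frequencies $|\xi|\le4N$. As $\sigma>0$, Cauchy-Schwarz in Fourier space gives $\|\sum w_N\|_{H^\sigma}^2\lesssim\sum N^{2\sigma}\|w_N\|_{L^2}^2$. Estimating the factors with $\Pi$ in $L^\infty$ yields \eqref{para}.

For $s>1$, \eqref{mult} follows from \eqref{Bern} and \eqref{para} with $(\sigma,j,k)=(s,0,1)$ and $(s-1,0,2)$. For $s=1$ it follows from H\"older's and Sobolev's inequalities.

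We turn to \eqref{tame}. If $s>1$, then \eqref{para} with $(\sigma,j,k)=(s-1,0,1)$ bounds $Q(u)$ and $\rho$ in $H^{s-1}$ by $C|U|_\infty\hn{U}{s}$. For the cubic terms, \eqref{para} with $j=k=1$ gives $\|u^2\|_{H^{s-1}}\lesssim\|u\|_{L^3}\|u\|_{H^s}$, and therefore
$$\|u^3\|_{H^{s-1}}\lesssim\|u\|_{L^\infty}\|u^2\|_{H^{s-1}}+\|u^2\|_{L^3}\|u\|_{H^s}\lesssim(1+|U|_\infty)\hn{U}{s}\,.$$
If $s=1$, these bounds for $Q$, $\rho$ and $\Gamma$ follow from H\"older's inequality and $H^1\subset L^6$. They also cover $J$. By Lemma \ref{LemV} we have $\|V\|_{L^\infty}\lesssim1$ and
$$\|\nabla V\|_{H^s}\lesssim\|\nabla V\|_{L^2}+\|\rho\|_{H^{s-1}}\lesssim(1+|U|_\infty)\hn{U}{s}\,,$$
so \eqref{mult} takes care of $(V\psi,Vp)$.

For \eqref{lip}, let $\delta$ denote the difference between an unprimed and a primed quantity. H\"older's inequality gives $\|\delta\Gamma\|_{L^{6/5}}\lesssim\|\delta u\|_{L^2}$, and Lemma \ref{LemV} handles $V'\delta\psi$ and $V'\delta p$. For $f\in H^1$, $g\in L^2$ and $w=(-\Delta)^{-1}(fg)$, the same lemma gives
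\begin{align*}
\Big|\int\delta V\,fg\,dx\Big|&=\Big|\int w\,\im\big(\overline{\delta\psi}\,p+\overline{\psi'}\,\delta p\big)\,dx\Big|\\
&\lesssim\|w\|_{\cM}\hn{\delta U}{0}\lesssim\|f\|_{H^1}\|g\|_{L^2}\hn{\delta U}{0}\,.
\end{align*}
The choice $f=\psi$ bounds $\psi\,\delta V$ in $L^2$, and the choice $g=p$ bounds $p\,\delta V$ in $H^{-1}$.
\end{proof}

The next lemma contains all the dispersion we need. It is a form of the limit Strichartz estimate of \cite{JMR}.

\begin{lemma}\label{LemS}
Let $0<\ell\le1$, $N\ge2$, $L\ge1$ and $s>1$. Then, for $0\le t\le\ell$,
\begin{equation}\label{S1}
\Big\|\Pi_N\int_0^tS(t-t')(0,h(t'))\,dt'\Big\|_{L^2\times H^{-1}}\lesssim\sqrt{\ell\log N}\;\|h\|_{L^\infty([0,\ell],L^1)}\,,
\end{equation}
and, with a constant depending only on $s$,
\begin{equation}\label{S2}
\int_0^\ell|S(t)W|_\infty\,dt\lesssim\sqrt{\ell L}\,\big(\hn{W}{1}+e^{-L}\hn{W}{s}\big)\,.
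\end{equation}
\end{lemma}
\begin{proof}
By Kirchhoff's formula the multiplier
$$\frac{\cos t|\xi|}{|\xi|^2}=\frac1{|\xi|^2}-\int_0^{|t|}\frac{\sin t'|\xi|}{|\xi|}\,dt'$$
has the kernel $(4\pi|x|)^{-1}1_{|x|>|t|}$, which is bounded by $|t|^{-1}$. So the kernel $k_t$ of $\beta(\xi/N)^2|\xi|^{-2}\cos t|\xi|$ is $O(|t|^{-1})$. It is also $O(N)$, by integration in $\xi$. Thus $\int_{-1}^1\|k_t\|_{L^\infty}dt\lesssim\log N$. Expanding the squares and using Young's inequality in time, we get
\begin{align*}
\sum_\pm\Big\|\int_0^1e^{\pm it|\nabla|}|\nabla|^{-1}\Pi_Nh(t)\,dt\Big\|_{L^2}^2&=2\int_0^1\!\!\int_0^1\langle k_{t-t'}*h(t),h(t')\rangle\,dt\,dt'\\
&\lesssim\log N\,\|h\|_{L^2_tL^1_x}^2\,.
\end{align*}
This implies \eqref{S1} and, by duality,
$$\|e^{\pm it|\nabla|}|\nabla|^{-1}\Pi_Nf\|_{L^2([0,1],L^\infty)}\lesssim\sqrt{\log N}\,\|f\|_{L^2}\,.$$
The first component of $S(t)W$ is a sum of terms $e^{\pm it|\nabla|}|\nabla|^{-1}f$ with $\|f\|_{L^2}\lesssim\hn{W}{1}$. The second is the divergence of such a sum, because $f=-\dv(|\nabla|^{-2}\nabla f)$. By \eqref{Bern} and Cauchy-Schwarz,
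$$\int_0^\ell|S(t)\Pi_NW|_\infty\,dt\lesssim\sqrt{\ell\log N}\,\hn{W}{1}\,.$$
For $M=2N,4N,\dots$ we apply this also to $(\Pi_M-\Pi_{M/2})W$, with $2M$ in place of $N$. These pieces contribute at most
$$C\sqrt\ell\,\sum_M\sqrt{\log M}\,M^{1-s}\hn{W}{s}\lesssim\sqrt\ell\,N^{(1-s)/2}\hn{W}{s}\,.$$
The choice $N=2e^{2L/(s-1)}$ gives \eqref{S2}.
\end{proof}

Theorem \ref{Theorem} reduces to the following statement about \eqref{C}.

\begin{prop}\label{Prop}
Let $s\ge1$ and $U_0\in\cH^s$. Then \eqref{C} has exactly one global solution with $U(0)=U_0$. It satisfies
$$U\in C^0(\R,\cH^s)\,,\qquad\partial_t\rho=\dv J\,,\qquad\int_0^t\rho\,dt'\in C^0(\R,H^{s-1})\,.$$
If $s>1$, then also $J\in L^1_{loc}(\R,H^{s-1})$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{Theorem}]
Write $(1-P)a=\nabla\chi_0$ with real $\chi_0\in L^6$. Then $\nabla\chi_0\in H^s$, and so $\chi_0\in\cM$. By \eqref{mult}, multiplication by $\chi_0$ is a bounded operator on $H^s\times H^{s-1}$, and hence so is its exponential. Therefore
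$$U_0:=\big((e^{-i\chi_0}\phi_0,Pa),\,(e^{-i\chi_0}\phi_1,Pa')\big)\in\cH^s\,.$$
Whenever $V\in C^0(\R,\cM)$ is given, we put $\chi(t)=\chi_0-\int_0^tV\,dt'$. By Lemma \ref{LemV}, multiplication by $e^{\pm i\chi}$ is a $C^1$-family of bounded operators on $H^1$, $L^2$ and $H^{-1}$. If $A=B+\nabla\chi$, then $(\nabla-iA)e^{i\chi}=e^{i\chi}D$ on $H^1$ and, by duality, on $L^2$. So for $\phi=e^{i\chi}\psi$ the first line of \eqref{C} is equivalent to $\partial_t\phi=e^{i\chi}p$ together with \eqref{T3}. In that case the right hand sides of \eqref{T1} and \eqref{T2} are $\rho$ and $J$.

\emph{Uniqueness.} Let $(\phi,A)$ be a solution as in the theorem. Then $V:=(-\Delta)^{-1}\im(\bar\phi\,\partial_t\phi)$ lies in $C^0(\R,\cM)$ by Lemma \ref{LemV}. Equation \eqref{T1} says that $(1-P)\partial_tA=-\nabla V$, so $A=PA+\nabla\chi$. Applying $P$ to \eqref{T2}, we see that
$$U=\big((e^{-i\chi}\phi,PA),\,(e^{-i\chi}\partial_t\phi,P\partial_tA)\big)$$
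solves \eqref{C} with $U(0)=U_0$. This determines $U$, hence $V$ and $\chi$, and hence $(\phi,A)$.

\emph{Existence.} Let $U$ be given by Proposition \ref{Prop}, and put $\phi=e^{i\chi}\psi$, $A=B+\nabla\chi$. Then \eqref{T1} and \eqref{T3} hold. The constraint on the data gives $-\nabla V(0)=(1-P)a'$, so the initial conditions hold. From $\partial_t\rho=\dv J$ we get
$$\partial_t\nabla\chi=-\nabla V=(1-P)\Big(a'+\int_0^tJ\,dt'\Big)\,.$$
Together with the equation for $G$ this yields \eqref{T2}. It also shows that $\partial_t\nabla\chi\in C^0(\R,H^{s-1})$ if $s>1$; for $s=1$ this follows from Lemma \ref{LemV}. Since $\Delta\chi=\dv a+\int_0^t\rho\,dt'\in C^0(\R,H^{s-1})$, we have $\nabla\chi\in C^0(\R,H^s)$. So $A$ has the required regularity. By \eqref{mult}, multiplication by $\chi$, and hence by $e^{i\chi}$, is a continuous family of bounded operators on $H^s\times H^{s-1}$. Thus $(\phi,\partial_t\phi)=e^{i\chi}(\psi,p)$ is continuous in this space.
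\end{proof}

\section{Proof of Proposition \ref{Prop}}

The system is invariant under $(u,v)(t)\mapsto(u,-v)(-t)$, so it suffices to give the estimates for positive times. We call a solution \emph{regular} if it is continuous in every $\cH^k$. Constants may depend on $s$ and on a bound $R$ for the $\cH^1$-norms of the solutions involved.

For $k\ge2$, \eqref{tame} shows that the polynomial map $\cN$ is bounded on bounded subsets of $\cH^k$. By polarization it is locally Lipschitz there. Picard iteration thus gives a local regular solution for data in $\bigcap_k\cH^k$. By \eqref{tame} and Gronwall's lemma it continues as long as $\hn{U}{2}$ stays bounded.

\medskip
\noindent{\bf Claim 1:} \emph{A regular solution satisfies $\partial_t\rho=\dv J$ and conserves the energy
$$\cE(U):=\tfrac12\|Y(U)\|_{L^2}^2\,,\qquad Y(U):=(p,D\psi,G,\nabla V,\nabla B)\,.$$
For $0\le t\le T$ its $\cH^1$-norm is bounded in terms of $T$ and $\hn{U(0)}{1}$.}

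We have $\partial_t\rho=\im(\bar\psi D^2\psi)=\dv J$. Hence $\bE=G-\nabla V$ and $\bH=\curl B$ satisfy
$$\partial_t\bE=J-\curl\bH\,,\qquad\partial_t\bH=\curl\bE\,,\qquad\dv\bE=\rho\,.$$
So $\psi$ and the potentials $(V,B)$ form a classical solution of \eqref{MKG}, with $\psi,p,\bE,\bH$ in every $H^k$. Its conserved energy $\frac12\|(p,D\psi,\bE,\bH)\|_{L^2}^2$ equals $\cE(U)$, because $B$ and $G$ are divergence-free. Since $V$ is real, $\|u(t)\|_{L^2}\le\|u(0)\|_{L^2}+t\sqrt{2\cE}$. The remaining bound for $\nabla\psi$ follows from
$$\|\nabla\psi\|_{L^2}\le\|D\psi\|_{L^2}+C\|\nabla B\|_{L^2}\|\psi\|_{L^2}^{1/2}\|\nabla\psi\|_{L^2}^{1/2}\,.$$

\medskip
\noindent{\bf Claim 2:} \emph{For $s>1$ and $R>0$ there are $c\in(0,1]$ and $K\ge2$ with the following property. Let $U$ be a regular solution on $I=[t_0,t_1]$ with $\hn{U}{1}\le R$. If $L\ge1$, $\hn{U(t_0)}{s}\le e^L$ and $|I|\le c/L$, then}
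$$\int_I(1+|U|_\infty)\,dt\le1\,,\qquad\sup_I\hn{U}{s}\le K\hn{U(t_0)}{s}\,.$$

Put $\|W\|_*=\hn{W}{1}+e^{-L}\hn{W}{s}$ and $\mu(t)=\int_{t_0}^t(1+|U|_\infty)\,dt'$, and suppose that $\mu(t)\le1$. We apply \eqref{tame} with the exponents $1$ and $s$. Gronwall's lemma gives $\hn{U}{s}\le K\hn{U(t_0)}{s}$ on $[t_0,t]$, and then
$$\|U(t_0)\|_*+\int_{t_0}^t\|\cN(U)\|_*\,dt'\le C\,,$$
with $K$ and $C$ independent of $L$. Duhamel's formula and \eqref{S2} now yield
$$\mu(t)\le|I|+C\sqrt{|I|L}\le c+C\sqrt c\le\tfrac12$$
if $c$ is small. By continuity $\mu\le\frac12$ on all of $I$.

\medskip
\noindent{\bf Claim 3:} \emph{Regular solutions are global. For $s>1$ they satisfy}
$$\sup_{[0,T]}\hn{U}{s}+\int_0^T|U|_\infty\,dt\le C\big(T,s,\hn{U(0)}{s}\big)\,.$$

Take $R$ from Claim 1 and put $L_k=\log(e+\hn{U(0)}{s})+k\log K$. Claim 2 applies successively on intervals of lengths $c/L_0,c/L_1,\dots$, as long as the solution exists and $t\le T$. Since $\sum c/L_k=\infty$, a number of steps depending only on $T$, $s$ and $\hn{U(0)}{s}$ suffices. The case $s=2$ excludes blow-up.

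\medskip
\noindent{\bf Claim 4:} \emph{Any two solutions $U,U'$ on $[0,T]$ with $\hn{U}{1},\hn{U'}{1}\le R$ satisfy
$$\sup_{[0,T]}\hn{U-U'}{0}\le Cd^{\,\theta}\,,\qquad d:=\hn{U(0)-U'(0)}{0}\,,$$
where $C,\theta>0$ depend only on $R$ and $T$. In particular, solutions are unique.}

By iteration it suffices to prove this with $\theta=\frac12$ for $T\le\tau$, where $\tau=\tau(R)\in(0,1]$. For large $N$ let $U_N$ be the regular solution with data $\Pi_NU'(0)$. After enlarging $R$, Claim 1 gives $\hn{U_N}{1}\le R$ on $[0,1]$. Put
$$z(t)=\hn{U(t)-U_N(t)}{0}+N^{-1}\,.$$
The high frequencies are controlled by the $\cH^1$-bounds alone, so that
$$z\lesssim\hn{\Pi_N(U-U_N)}{0}+N^{-1}\,.$$
For a term $f\,\partial g$ of $Q(u)$, with $\delta f=f-f_N$ and $\delta g=g-g_N$, we write
$$f\,\partial g-f_N\,\partial g_N=\partial(f_N\,\delta g)+\big(\delta f\,\partial g-\delta g\,\partial f_N\big)\,.$$
The first term is $O(|U_N|_\infty z)$ in $H^{-1}$, and the bracket is $O(z)$ in $L^1$. With \eqref{lip} we obtain
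$$\cN(U)-\cN(U_N)=F+(0,\bP h)\,,\qquad\hn{F}{0}\lesssim(1+|U_N|_\infty)z\,,\qquad\|h\|_{L^1}\lesssim z\,.$$
The projection $\bP$ commutes with $S(t)$ and $\Pi_N$ and is bounded on $L^2$ and $H^{-1}$. So on any interval $I=[t_0,t_1]\subset[0,T]$, Duhamel's formula and \eqref{S1} give
\begin{equation}\label{z}
z(t)\le Cz(t_0)+C\int_{t_0}^t(1+|U_N|_\infty)\,z\,dt'+C\sqrt{|I|\log N}\,\sup_Iz\,.
\end{equation}

Suppose that $\hn{U_N(t_0)}{2}\le N^2$ and $|I|\le c_1/\log N$, where $c_1=c_1(R)$ is small. Claim 2 with $s=2$ and $L=2\log N$ gives $\int_I(1+|U_N|_\infty)\,dt\le1$. We apply Gronwall's lemma to \eqref{z} and then absorb the last term. For some $K=K(R)\ge2$ this gives
\begin{equation}\label{step}
\sup_Iz\le Kz(t_0)\,,\qquad\sup_I\hn{U_N}{2}\le K\hn{U_N(t_0)}{2}\,.
\end{equation}
Let $\tau=\min(1,c_1/(2\log K))$. Then $[0,T]$ splits into $k$ such intervals, where $k\le1+\log N/(2\log K)$, and so $K^k\le K\sqrt N$. Since $\hn{U_N(0)}{2}\lesssim N$, induction shows that $\hn{U_N}{2}\le CKN^{3/2}\le N^2$ at the start of each of them, provided $N\ge N_0(R)$. Hence \eqref{step} applies at every step, and
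$$\sup_{[0,T]}\hn{U-U_N}{0}\le K\sqrt N\,z(0)\lesssim\sqrt N\,(d+N^{-1})\,.$$
The same bound holds with $U'$ in place of $U$. We take $N=N_0+1/d$, or let $N\to\infty$ if $d=0$, and the claim follows.

\medskip
\noindent{\bf Claim 5:} \emph{For $U_0\in\cH^1$ there is a solution $U\in C^0(\R,\cH^1)$ with $U(0)=U_0$. It conserves $\cE$ and satisfies $\partial_t\rho=\dv J$.}

Let $U_n$ be the regular solution with data $\Pi_nU_0$. By Claims 1 and 4, on each compact interval the $U_n$ are bounded in $\cH^1$ and converge uniformly in $\cH^0$ to some $U$.

If any sequence is bounded in $\cH^1$ and converges in $\cH^0$, then it converges weakly in $\cH^1$, and its components $u$ converge strongly in $L^3\cap L^4$. Hence $Q$, $\rho$ and $J$ converge weakly in $L^{6/5}$, the product $B\psi$ converges strongly in $L^2$, and $Y$ converges weakly in $L^2$.

This observation and \eqref{lip} show that $U$ is a solution, that $\partial_t\rho=\dv J$, and that $\cE(U(t))\le\cE(U_0)$. By uniqueness, the same construction started at time $t$ from $U(t)$ reproduces $U$. This gives the reverse inequality. Now let $t_n\to t$. Then $Y(U(t_n))\to Y(U(t))$ weakly and with constant norm, hence strongly. As $\nabla\psi=D\psi+iB\psi$, it follows that $U(t_n)\to U(t)$ in $\cH^1$.

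\medskip
\noindent{\bf Claim 6:} \emph{If $s>1$ and $U_0\in\cH^s$, then $U\in C^0(\R,\cH^s)$ and $\rho,J\in L^1_{loc}(\R,H^{s-1})$.}

Claim 3 holds uniformly for the $U_n$. Both $\hn{\cdot}{s}$ and $|\cdot|_\infty$ are lower semicontinuous under convergence in $\cH^0$, so by Fatou's lemma the same bound holds for $U$. Now \eqref{tame} gives the assertion on $\rho$ and $J$, and also $\cN(U)\in L^1_{loc}(\R,\cH^s)$. Continuity in $\cH^s$ follows from Duhamel's formula.

\medskip
\noindent{\bf Claim 7:} \emph{If $U_0\in\cH^1$, then $\int_0^t\rho\,dt'\in C^0(\R,L^2)$.}

Consider first a regular solution. Conservation of momentum for \eqref{MKG} reads $\partial_tT_{0k}=\partial_jT_{jk}$, where
\begin{align*}
T_{0k}&=\re(\bar p\,D_k\psi)+(\bE\times\bH)_k\,,\\
T_{jk}&=\re(\overline{D_j\psi}\,D_k\psi)-\bE_j\bE_k-\bH_j\bH_k+\tfrac12\delta_{jk}\big(|p|^2-|D\psi|^2+|\bE|^2+|\bH|^2\big)\,.
\end{align*}
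From \eqref{C} we also have $\partial_t\re(\bar\psi p)=|p|^2-|D\psi|^2+\frac12\Delta|\psi|^2$. Fix $y\in\R^3$, put $r=|x-y|$ and $\omega=\nabla r$, and let
$$M(t)=\int\big(\omega_kT_{0k}+r^{-1}\re(\bar\psi p)\big)\,dx\,.$$
Hardy's inequality gives $|M|\le C(R)$. Since $\partial_j\omega_k=(\delta_{jk}-\omega_j\omega_k)/r$ and $\Delta r^{-1}=-4\pi\delta_y$, integration by parts yields
$$-M'(t)=2\pi|\psi(t,y)|^2+\int\frac{|D\psi|^2-|\omega\cdot D\psi|^2+(\omega\cdot\bE)^2+(\omega\cdot\bH)^2}{r}\,dx\,.$$
The integrand is nonnegative, so on $[0,T]\times\R^3$
\begin{equation}\label{Mor}
\|\psi\|_{L^\infty_xL^2_t}\le C(R)\,.
\end{equation}
This bound passes from the $U_n$ to $U$, because $\psi_n\to\psi$ in $L^2_{t,x}$. Consequently
$$\|\rho\|_{L^2_xL^1_t}\le\|\psi\|_{L^\infty_xL^2_t}\|p\|_{L^2_{t,x}}<\infty\,,$$
and the claim follows by dominated convergence.

Claims 4--7 prove Proposition \ref{Prop}, and with it Theorem \ref{Theorem}. \qed

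\medskip
\noindent{\bf Remark:} The proof also gives continuous dependence in the energy space. Suppose that a sequence of data converges in $H^1\times L^2$, and let $U_n\to U$ now denote the corresponding solutions of \eqref{C}. By Claim 4 and the energy argument of Claim 5, the convergence holds in $C^0([0,T],\cH^1)$. Next, $\|\psi_n-\psi\|_{L^2_t}$ is uniformly bounded in $x$ by \eqref{Mor} and tends to zero in measure. So $\rho_n\to\rho$ in $L^2_xL^1_t$ by dominated convergence. The formulas in the proof of Theorem \ref{Theorem} then show that $(\phi_n,A_n)\to(\phi,A)$ in $C^0([0,T],H^1)\cap C^1([0,T],L^2)$.

\end{document}
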